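\documentclass[envcountsect,envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\struct}[1]{\mathfrak{#1}}
\newcommand{\WMSO}{\mathsf{WMSO}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\xor}{\mathbin{\triangle}}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Tree Automatic Graphs of Bounded Degree Need Not Be Word Automatic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A graph is tree automatic, or word automatic, if its vertices can be named by a regular set of trees, or of words, so that a synchronous finite automaton recognises adjacency. Kuske and Lohrey separated the two notions for structures of bounded degree under the hypothesis $\mathsf{2EXPSPACE}\neq\mathsf{3EXPTIME}$ and left an unconditional separation open. We construct a connected tree automatic graph of degree three which is not even quasi-isometric to a locally finite word automatic graph. We also exhibit a ground tree rewrite graph which is not word automatic, and a group with a tree automatic Cayley graph whose word problem is $\PSPACE$-complete.
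\end{abstract}

\section{Introduction}

Finite automata can serve as finite descriptions of infinite structures. This point of view goes back to the decision procedures of B\"uchi and Elgot. It was developed into the theory of \emph{automatic structures} by Hodgson~\cite{Hod82} and by Khoussainov and Nerode~\cite{KN95}. In a \emph{word automatic} structure the elements are the words of a regular language, and each relation is recognised by an automaton which reads its arguments in parallel. Blumensath~\cite{Blu99} replaced words by finite trees and obtained the \emph{tree automatic} structures. Structures of both kinds have decidable first-order theories.

Trees are known to be more expressive than words (cf.~\cite{BGR11}). The standard witnesses are Skolem arithmetic~\cite{Blu99} and the ordinal $\omega^\omega$~\cite{Del04}. The arguments for these examples measure how fast a binary operation generates new elements, or how complicated the set of all elements related to a given one can be. Neither argument applies to structures of \emph{bounded degree}, in which every element is related to boundedly many others.

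Automatic structures of bounded degree include the transition graphs of Turing machines and the Cayley graphs of automatic groups. Lohrey~\cite{Loh03} showed that their first-order theories are elementary, and Kuske and Lohrey~\cite{KL11} determined the exact complexity. The theory belongs to $\mathsf{2EXPSPACE}$ in the word automatic case, whereas it can be $\mathsf{3EXPTIME}$-complete in the tree automatic case. For structures of polynomial growth, the corresponding classes are $\mathsf{EXPSPACE}$ and $\mathsf{2EXPTIME}$. Hence some tree automatic structure of bounded degree is not word automatic, provided that these complexity classes differ. Finding an example without such a hypothesis is one of the open problems in \cite[Section~6]{KL11}. We solve this problem, and we show that the difference is already visible in the large-scale geometry of a graph:

\begin{theorem}
\label{thm:main}
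There is a connected tree automatic graph of maximum degree~$3$ and at most quadratic growth which is not quasi-isometric to any connected, locally finite, word automatic graph. In particular, it is not word automatic.
\end{theorem}

\noindent The graph is a line with finite cycles attached to it, finitely many of each length, and the proof consists of two estimates for the number of these cycles. If such a graph is quasi-isometric to a locally finite word automatic one, the number of cycles of length $m$ is at most doubly exponential in $m$ (Theorem~\ref{thm:few}). In a tree automatic graph it can be triply exponential (Theorem~\ref{thm:many}).\footnote{The proofs of Lemmas~\ref{lem:loop} and~\ref{lem:spine} are given in the appendix.}

Afterwards we turn to two natural classes of locally finite graphs. Ground tree rewrite graphs are tree automatic~\cite{DT90}; see \cite{Loe03,GL14} for their structure and theories. To our knowledge, it was not known whether all of them are word automatic. By a different counting argument we show that the single rule $a\to f(a,a)$ yields a counterexample (Theorem~\ref{thm:gtr}). Finally, groups with a word automatic Cayley graph have a word problem solvable in quadratic time~\cite{KKM14}. We show that with trees in place of words it can be $\PSPACE$-complete (Theorem~\ref{thm:group}). This separates the two notions for Cayley graphs as well, but only under the hypothesis $\mathsf P\neq\PSPACE$.

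\section{Background}

We fix our terminology for automatic structures (cf.~\cite{BGR11}) and for the geometry of graphs (cf.~\cite{BH99}). For integers $m,n$ we write $[m,n]=\{m,\dotsc,n\}$.

\paragraph{Words and Trees.}
Let $\Sigma$ be a finite alphabet and $\Sigma_\Box=\Sigma\cup\{\Box\}$ for a padding symbol $\Box\notin\Sigma$. The \emph{convolution} of $n$ words is the word over $\Sigma_\Box^n$ whose $i$-th \emph{track} is the $i$-th word, padded with $\Box$ to the length of the longest one.

For a fixed $k\geq2$, a \emph{tree} is a map $t\colon\dom(t)\to\Sigma$ whose domain is a finite, non-empty, prefix-closed set of \emph{nodes} from $[0,k-1]^\star$. The set of all trees is $T_\Sigma$. The convolution of $n$ trees is defined on the union of their domains and lists at each node the $n$ labels, with $\Box$ for a missing one. A relation $R$ on words or on trees is \emph{automatic} if the set $\otimes R$ of convolutions of its tuples is regular.

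\paragraph{Automatic Structures.}
A structure with finitely many relations is \emph{word automatic} if it is isomorphic to one whose domain is a regular set of words and whose relations are automatic. \emph{Tree automatic} structures are defined likewise. The value of $k$ is immaterial, and allowing several names for one element changes neither class~\cite{KN95,CL07}. Every relation which is first-order definable from automatic relations is automatic.

\paragraph{Logic.}
We write $\WMSO$ for monadic second-order logic on $[0,k-1]^\star$ with its $k$ successor relations, where set variables range over finite sets. A tree $t$ is represented by the sets $t^{-1}(a)$ for $a\in\Sigma$. A relation on trees is automatic if and only if it is definable in $\WMSO$~\cite{TW68}. This logic can express the prefix order, the lexicographic order, and the parity of a set of nodes lying on one branch. Tuples of trees, nodes, finite sets of nodes, and members of a fixed finite set are encoded by single trees in the usual way.

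\paragraph{Graphs.}
Unless stated otherwise, graphs are simple and undirected, and $d$ denotes the distance. A graph is \emph{locally finite} if every vertex has finitely many neighbours. It has \emph{at most quadratic growth} if all balls of radius $r$ have $O(r^2)$ vertices. Two connected graphs $\struct H$ and $\struct G$ are \emph{quasi-isometric} if there are an integer $K\geq1$ and a map $\phi$ from the vertices of $\struct H$ to those of $\struct G$ such that
\begin{equation}
\label{eq:qi}
 \frac{d(x,y)}{K}-K\;\leq\; d\bigl(\phi(x),\phi(y)\bigr)\;\leq\; K\cdot d(x,y)+K
\end{equation}
for all $x,y$, and every vertex of $\struct G$ is within distance $K$ of the image of $\phi$. This is an equivalence relation.

\section{Word Automatic Necklaces Have Few Cycles}
\label{sec:few}

We begin with the shape of our example and the restriction which word automata impose on it.

\begin{definition}
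A \emph{necklace} $\struct N$ is a graph built from a two-way infinite path, the \emph{spine}, and finite cycles which are disjoint from each other and from the spine. One vertex of each cycle is joined by an edge to a vertex of the spine, and distinct cycles are joined to distinct vertices. We require the number $c_{\struct N}(m)$ of cycles of length $m$ to be finite for every $m$.
\end{definition}

\noindent A necklace is connected and has degree at most $3$. It has no cycles besides the given ones, and distances on these cycles agree with distances in the whole graph. A ball of radius $r$ meets at most $2r+1$ cycles and contains at most $2r+1$ vertices of each cycle and of the spine. Thus the growth is at most quadratic.

\begin{theorem}
\label{thm:few}
If a necklace $\struct N$ is quasi-isometric to a connected, locally finite, word automatic graph, then $c_{\struct N}(m)\leq 2^{2^{O(m)}}$.
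\end{theorem}

\noindent The only property of word automata which we need is a consequence of the usual pumping argument. For a relation $R\subseteq(\Sigma^\star)^{e+1}$ and $m\geq1$, let $Z_m(R)$ be the set of all words $x_0$ which extend to a sequence $(x_i)_{i\in\mathbb Z}$ with
\begin{equation*}
 x_{i+m}=x_i\quad\text{and}\quad(x_i,\dotsc,x_{i+e})\in R\qquad\text{for all } i\in\mathbb Z\,.
\end{equation*}

\begin{lemma}
\label{lem:pump}
For every automatic relation $R\subseteq(\Sigma^\star)^{e+1}$ there is a number $q$ such that $|Z_m(R)|\leq(|\Sigma|+1)^{q^m}$ whenever $Z_m(R)$ is finite.
\end{lemma}

\begin{proof}
Take an automaton for the language $(\otimes R)\cdot(\Box,\dotsc,\Box)^\star$ and let $q$ be its number of states. On a word with $m$ tracks, run $m$ copies of it in parallel, where the $i$-th copy reads the tracks $i,\dotsc,i+e$ modulo $m$. This product automaton has $q^m$ states. It accepts precisely if the tracks are padded words $x_0,\dotsc,x_{m-1}$ whose periodic continuation satisfies the conditions above.

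Suppose that $|x_0|\geq q^m$ in an accepted input. Then a state repeats while $x_0$ is being read. Iterating the factor between the two occurrences yields arbitrarily long members of $Z_m(R)$. So if $Z_m(R)$ is finite, all its members are shorter than $q^m$.\qed
\end{proof}

\noindent To apply the lemma we describe cycles by a condition which involves only boundedly many consecutive vertices and which survives quasi-isometries. Let $\lambda,e\geq1$ be integers. A \emph{$(\lambda,e)$-loop} of period $m$ in a connected graph is a sequence $(x_i)_{i\in\mathbb Z}$ of vertices with $x_{i+m}=x_i$ for all $i$ and
\begin{equation*}
 \frac{j-i}{\lambda}-\lambda\;\leq\; d(x_i,x_j)\;\leq\;\lambda\cdot(j-i)\qquad\text{whenever } 0\leq j-i\leq e\,.
\end{equation*}
The next lemma is an elementary case of the well-known local-to-global principle for quasi-geodesics in hyperbolic spaces.

\begin{lemma}
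\label{lem:loop}
A connected graph without cycles contains no $(\lambda,24\lambda^4)$-loop.
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:few}]
Let $\struct H$ be a connected, locally finite graph with a regular set of words over $\Sigma$ as vertices and an automatic edge relation. Let $\phi$ be a quasi-isometry from $\struct H$ to $\struct N$ with constant $K$. Put
\begin{equation*}
 \lambda=4K^2,\qquad\mu=8K^3,\qquad e=24\mu^4\,.
\end{equation*}
Let $R$ consist of all tuples $(x_0,\dotsc,x_e)$ of vertices of $\struct H$ which satisfy the inequalities of a $(\lambda,e)$-loop. As only bounded distances are involved, $R$ is first-order definable in $\struct H$ and hence automatic. The set $Z_m=Z_m(R)$ consists of the vertices lying on $(\lambda,e)$-loops of period $m$.

We first show that $Z_m$ is finite. Let $(x_i)$ be such a loop and $y_i=\phi(x_i)$. For $0<j-i\leq e$, Eq.~\eqref{eq:qi} gives
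\begin{equation*}
 \frac{j-i}{4K^3}-5K\;\leq\; d(y_i,y_j)\;\leq\;4K^3(j-i)+K\,,
\end{equation*}
so $(y_i)$ is a $(\mu,e)$-loop in $\struct N$. All its vertices are within distance $\rho=\mu m$ of~$y_0$. Shortest paths between them stay in the ball of radius $2\rho$ around $y_0$. Hence $(y_i)$ is also a $(\mu,e)$-loop in the subgraph induced by this ball. By Lemma~\ref{lem:loop}, the ball contains a cycle. This cycle has diameter at most $4\rho$ and thus length at most $8\rho+1$. There are only finitely many such cycles, and $y_0$ is within distance $2\rho$ of one of them. Therefore $\phi(Z_m)$ is finite. By Eq.~\eqref{eq:qi}, $Z_m$ is bounded in $\struct H$, and since $\struct H$ is locally finite, $Z_m$ is finite.

Now let $m\geq2e$, and let $(v_i)_{i\in\mathbb Z}$ run periodically around a cycle of length $m$ in $\struct N$. Then $d(v_i,v_j)=j-i$ for $0\leq j-i\leq e$. Choose a sequence $(x_i)$ of period $m$ in $\struct H$ with $d(\phi(x_i),v_i)\leq K$. For $0<j-i\leq e$, Eq.~\eqref{eq:qi} yields
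\begin{equation*}
 \frac{j-i}{K}-3\;\leq\; d(x_i,x_j)\;\leq\; K(j-i)+3K^2\,,
\end{equation*}
so $(x_i)$ is a $(\lambda,e)$-loop. Consequently, every cycle of length $m$ meets the ball of radius $K$ around some vertex in $\phi(Z_m)$. Such a ball has at most $4^K$ vertices and the cycles are disjoint. With $q$ from Lemma~\ref{lem:pump} we obtain
\begin{equation*}
 c_{\struct N}(m)\leq4^K\cdot|Z_m|\leq4^K\cdot(|\Sigma|+1)^{q^m}
\end{equation*}
for all $m\geq 2e$, as required.\qed
\end{proof}

\section{Tree Automatic Necklaces Can Have Many Cycles}
\label{sec:many}

Here we construct a necklace which violates the bound of Theorem~\ref{thm:few}:

\begin{theorem}
\label{thm:many}
There is a tree automatic necklace $\struct N$ such that, for all $r\geq2$,
\begin{equation*}
 c_{\struct N}(2r+2)\geq 2^{2^{2^r-2}}\,.
\end{equation*}
\end{theorem}

\noindent The plan is to check in $r$ automatic steps that a binary tree has height at most $2^r-2$, and to turn each successful check into a cycle of length $2r+2$. Measuring an exponential length one binary digit at a time is a familiar device from hardness proofs. The difficulty is that the set of vertices must be regular, so it contains the stages of unsuccessful checks, too. We slow these down in order to keep the number of cycles of each length finite.

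\subsection{Brushes and Chains}

Throughout this section we use $k=3$. A \emph{brush} is a tree with a domain of the form
\begin{equation*}
 \{\,u2^j\mid u\in D,\ 0\leq j\leq\ell_u\,\}\,,
\end{equation*}
where $D\subseteq\{0,1\}^\star$ is finite, non-empty, and prefix-closed, and $\ell_u\geq1$ for all $u\in D$. Here $u2^j$ denotes the word $u$ followed by $j$ letters $2$. For fixed $u$ these nodes form the \emph{bristle} of $u$, with \emph{top} $u$ and \emph{bottom} $u2^{\ell_u}$. Every node carries a bit, and on each bristle exactly one node is \emph{marked}.

A brush is \emph{initial} if some mark is at the top of its bristle, and \emph{final} if some mark is at the bottom. The \emph{successor} of a non-final brush is obtained by moving all marks down by one node. This defines a bijection from the non-final to the non-initial brushes. Hence the brushes are partitioned into finite \emph{chains} $t_0,t_1,\dotsc,t_r$, where $t_0$ is initial, $t_r$ is final, and $t_{j+1}$ is the successor of $t_j$.

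Let $b(u)$ be the bit at the marked node on the bristle of $u$. A brush is \emph{sound} if it satisfies the following conditions:
\begin{enumerate}[(a)]
\item If it is initial, all marks are at the top and $b(u)=1$ for all $u\in D$.
\item If it is final, all marks are at the bottom and $b(u)=0$ for all $u\in D$.
\item If it is not final, then for each $u\in D$ the bit directly below the mark on the bristle of $u$ is $1$ precisely if $b(u)=1$ and $u$ has an even number of prefixes $v$ with $b(v)=1$, counting $u$ itself.
\end{enumerate}
The set of brushes, the successor relation, and the properties of being initial, final, and sound are all definable in $\WMSO$. We call a chain \emph{sound} if all its members are sound. Since $\ell_u\geq1$, a sound chain has at least two members.

\begin{lemma}
\label{lem:sound}
For every $r\geq1$ there are only finitely many sound chains with $r+1$ members. For $r\geq2$ their number is at least $2^{2^{2^r-2}}$.
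\end{lemma}

\begin{proof}
Let $t_0,\dotsc,t_r$ be a sound chain. By (a), the marked nodes of $t_j$ are the nodes $u2^j$. By (b), we have $\ell_u=r$ for all $u\in D$. We claim that
\begin{equation}
\label{eq:bits}
 \text{the bit at the node $u2^j$ is $1$}\quad\text{iff}\quad |u|+1\equiv0\pmod{2^j}\,.
\end{equation}
For $j=0$ this follows from (a). Suppose that it holds for some $j<r$. If $2^j$ divides $|u|+1$, then $u$ has exactly $(|u|+1)/2^j$ prefixes $v$ with $b(v)=1$ in $t_j$. So (c) yields the claim for $j+1$.

By (b), no $u\in D$ satisfies $|u|+1\equiv0\pmod{2^r}$. As $D$ is prefix-closed, this means $|u|\leq2^r-2$ for all $u\in D$. Conversely, for every non-empty prefix-closed $D$ with this property, the choice $\ell_u=r$ and Eq.~\eqref{eq:bits} define a sound chain. Thus the sound chains with $r+1$ members correspond bijectively to these finitely many sets $D$. For $r\geq2$, we may take for $D$ all words shorter than $2^r-2$ together with an arbitrary set of words of length $2^r-2$.\qed
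\end{proof}

\subsection{Assembling the Necklace}

The spine needs a separate vertex for each chain. We obtain it from an Euler tour through the set of all trees.

\begin{lemma}
\label{lem:spine}
For every alphabet $\Sigma$ there is an automatic edge relation which turns $T_\Sigma\times\{\down,\up\}$ into a two-way infinite path.
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:many}]
A \emph{stage} is a pair $(t,u)$ of a brush $t$ and a node $u\in\dom(t)$, where we require $u=\epsilon$ if $t$ is sound. Order the stages of one chain first by the position of $t$ in the chain and then lexicographically by $u$. A stage $(t,u)$ is directly followed by the next stage with the same brush if there is one, and otherwise by $(t',\epsilon)$ if $t$ has a successor $t'$. Hence being consecutive stages, and being the first or the last stage of a chain, are definable in $\WMSO$.

Take the vertices $(t,u,i)$ for all stages $(t,u)$ and $i\in\{0,1\}$. Join $(t,u,i)$ to $(t',u',i)$ if the two stages are consecutive. Join $(t,u,0)$ to $(t,u,1)$ if $(t,u)$ is the first or the last stage of its chain. Every chain has $p\geq2$ stages and gives rise to a cycle of length $2p$. Finally, add the path from Lemma~\ref{lem:spine} for the alphabet of the brushes, and join $(t,\epsilon,0)$ to $(t,\down)$ for every initial brush $t$. The resulting graph $\struct N$ is tree automatic.

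A sound chain with $r+1$ members yields a cycle of length $2r+2$. By Lemma~\ref{lem:sound}, the sound chains contribute finitely many cycles of each length and already give the claimed lower bound. A chain with an unsound member $t$ yields a cycle of length at least $2|\dom(t)|$. There are only finitely many brushes of each size, so these chains also contribute finitely many cycles of each length. Thus $\struct N$ is a necklace.\qed
\end{proof}

\noindent Theorem~\ref{thm:main} follows at once, because the lower bound in Theorem~\ref{thm:many} is not of the form $2^{2^{O(r)}}$.

\begin{remark}
If connectedness is not required, degree two suffices. The union of the cycles of $\struct N$ is tree automatic. Suppose it were word automatic, and let $R$ consist of all $(x,y,z)$ such that $x$ and $z$ are distinct neighbours of $y$. Then $Z_m(R)$ is the union of the cycles whose length divides $m$. This set is finite and has at least $c_{\struct N}(m)$ elements, which contradicts Lemma~\ref{lem:pump}.
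\end{remark}

\section{Ground Tree Rewrite Graphs Need Not Be Word Automatic}
\label{sec:gtr}

The necklace above was made for the purpose. Among locally finite graphs of unbounded degree there is a natural example. Let $\struct B$ be the directed graph whose vertices are the terms built from a constant $a$ and a binary symbol $f$, with an edge from $s$ to $t$ if $t$ results from $s$ by replacing one occurrence of $a$ with $f(a,a)$. This is the ground tree rewrite graph generated from the term $a$ by the rule $a\to f(a,a)$. It is plainly tree automatic.

\begin{theorem}
\label{thm:gtr}
The graph $\struct B$ is not word automatic.
\end{theorem}

\noindent We derive this from a necessary condition on the out-degrees $\deg(x)$ in a word automatic graph. Its proof starts from the standard observation that out-degrees can be computed by counting runs of an automaton.

\begin{proposition}
\label{prop:degree}
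Let $V\subseteq\Sigma^\star$ be regular, let $E\subseteq V^2$ be automatic with finite out-degrees, and let $0<z\leq1$. If $\sum_{x\in V}z^{\deg(x)}$ converges, then so does $\sum_{x\in V}|x|\cdot z^{\deg(x)}$.
\end{proposition}

\begin{proof}
Fix deterministic automata for $V$ and for $\otimes E$, and let $Q$ be the state set of the latter. For $q\in Q$ and $u,v\in\Sigma^\star$, let $\alpha_q(u)$ be the number of words with first track $u$ which lead from the initial state to $q$. Let $\beta_q(v)$ be the number of words with first track in $v\Box^\star$ which lead from $q$ to an accepting state. Putting $S(u)=\{\,q\mid\alpha_q(u)>0\,\}$, we have
\begin{equation}
\label{eq:deg}
 \deg(uv)=\sum\nolimits_{q\in S(u)}\alpha_q(u)\cdot\beta_q(v)\qquad\text{for all } uv\in V\,.
\end{equation}
In particular, all numbers in this sum are finite.

The \emph{type} of $u$ consists of $S(u)$ and the state which the automaton for $V$ reaches on $u$. Consider one of the finitely many types, with set $S$. Let $U$ be the set of words of this type and $W$ the set of all $v$ with $Uv\subseteq V$. By Dickson's lemma, every subset of $\mathbb N^S$ has finitely many minimal elements. So there are finite sets $U'\subseteq U$ and $W'\subseteq W$ such that for all $u\in U$ and $v\in W$ we can choose $u'\in U'$ and $v'\in W'$ with $\alpha_q(u')\leq\alpha_q(u)$ and $\beta_q(v')\leq\beta_q(v)$ for all $q\in S$. The words $uv'$, $u'v$, and $u'v'$ belong to $V$. Expanding
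\begin{equation*}
 \sum\nolimits_{q\in S}\bigl(\alpha_q(u)-\alpha_q(u')\bigr)\bigl(\beta_q(v)-\beta_q(v')\bigr)\geq0
\end{equation*}
and using Eq.~\eqref{eq:deg}, we get
\begin{equation*}
 \deg(uv)\geq\deg(uv')+\deg(u'v)-\deg(u'v')\,.
\end{equation*}

Over all types, only finitely many pairs $(u',v')$ occur. Let $N$ be their number and $b$ an upper bound on $\deg(u'v')$. The pair $(u,v)$ can be recovered from $(uv',u'v)$ and $(u',v')$. Every $x\in V$ has $|x|+1$ factorisations $x=uv$. Summing over all of them gives
\begin{equation*}
 \sum_{x\in V}(|x|+1)\cdot z^{\deg(x)}\;\leq\; N\cdot z^{-b}\cdot\Bigl(\,\sum_{x\in V}z^{\deg(x)}\Bigr)^2\,,
\end{equation*}
and the right-hand side is finite.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:gtr}]
The out-degree of a term is its number of leaves. So the number $a_n$ of vertices of out-degree $n\geq1$ is a Catalan number, and $a_n=\Theta(4^nn^{-3/2})$. Suppose that $\struct B\cong(V;E)$ with $V$ and $E$ as in Proposition~\ref{prop:degree}, and let $z=1/4$. Then $\sum_xz^{\deg(x)}=\sum_na_n4^{-n}$ converges.

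Choose $\delta>0$ with $(|\Sigma|+1)^\delta\leq2$. There are at most $2^n$ words of length at most $\delta n$. Hence, for large $n$, at least half of the $a_n$ words of out-degree $n$ are longer than $\delta n$. They contribute at least $\delta n\cdot a_n4^{-n}/2=\Theta(n^{-1/2})$ to $\sum_x|x|\cdot z^{\deg(x)}$. Thus this sum diverges, which contradicts Proposition~\ref{prop:degree}.\qed
\end{proof}

\section{Tree Automatic Cayley Graphs Can Have Hard Word Problems}
\label{sec:group}

The \emph{Cayley graph} of a group with a finite generating set has the group as its domain and one relation $\{(g,gs)\}$ for each generator $s$. All its vertices look alike, so the counting arguments above do not apply. Instead we consider the word problem.

\begin{theorem}
\label{thm:group}
Every group with a tree automatic Cayley graph has its word problem in $\PSPACE$. There is such a group whose word problem is $\PSPACE$-complete.
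\end{theorem}

\noindent Kharlampovich, Khoussainov, and Miasnikov~\cite{KKM14} proved that the word problem of a group with a word automatic Cayley graph is decidable in quadratic time. So the Cayley graph of our group is not word automatic unless $\mathsf P=\PSPACE$.

In the following two lemmas, an \emph{automatic action} consists of a regular set $X$ of trees, a tree $o\in X$, and a transitive right action on $X$ of the free group $F(S)$ over a finite set $S$, such that every $s\in S$ acts by a permutation with an automatic graph. Its \emph{stabiliser problem} asks whether a given word $w$ over $S^{\pm1}$ satisfies $o\cdot w=o$.

\begin{lemma}
\label{lem:semidirect}
For every automatic action there is a group with a tree automatic Cayley graph such that the stabiliser problem reduces to its word problem in polynomial time.
\end{lemma}

\begin{proof}
Let $F(X)$ be the free group with basis $X$, and let $G=F(S)\ltimes F(X)$ be the semidirect product in which $s^{-1}xs$ is the basis element $x\cdot s$. By transitivity, $G$ is generated by $S\cup\{o\}$. We have $w^{-1}owo^{-1}=1$ in $G$ if and only if $o\cdot w=o$, which is the reduction.

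Reduced words over $X$ are unsuitable as names, since a tree automaton cannot compare neighbouring trees in a list. We therefore use all lists. Define a bijection $\nu\colon\mathbb Z\to\mathbb N$ by $\nu(m)=2m-1$ for $m>0$ and $\nu(m)=-2m$ for $m\leq0$. Write $g\in F(X)$ as $y_1^{m_1}\dotsm y_\ell^{m_\ell}$ with $y_i\in X$, $y_i\neq y_{i+1}$, and $m_i\neq0$. Assign to $g$ the list which consists of $\nu(m_1)$ copies of $y_1$, followed by $\nu(m_2)$ copies of $y_2$, and so on. Every list splits uniquely into maximal runs of equal entries, so this is a bijection from $F(X)$ onto $X^\star$.

We encode a list $x_1,\dotsc,x_n$ by the branch $\epsilon,0,\dotsc,0^n$ with the tree $x_i$ attached at the node $0^{i-1}1$. An element $fg\in G$ with $f\in F(S)$ and $g\in F(X)$ is encoded by the reduced word for $f$ together with the list for $g$. These codes form a regular set.

Right multiplication by $s\in S$ maps $fg$ to $(fs)(s^{-1}gs)$. It appends or cancels one letter of the word and replaces every $x_i$ by $x_i\cdot s$ in place. A tree automaton checks the latter by running the automaton for $s$ on all attached subtrees. Right multiplication by $o$ only changes the number $j\geq0$ of copies of $o$ at the end of the list. The new number is $1$ if $j=0$, it is $j+2$ if $j$ is odd, and it is $j-2$ otherwise. Since $o$ is a fixed tree, this is definable in $\WMSO$.\qed
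\end{proof}

\noindent The second lemma combines the register programs of Ben-Or and Cleve~\cite{BC92} with Bennett's idea of undoing a reversible computation~\cite{Ben73}.

\begin{lemma}
\label{lem:qbf}
There is an automatic action with a $\PSPACE$-hard stabiliser problem.
\end{lemma}

\begin{proof}
Let $X$ consist of all tuples $(h,A,B,R_1,R_2,R_3)$ of a node $h\in\{0,1\}^\star$ and five finite subsets of $\{0,1\}^\star$, called \emph{registers}. Put $o=(\epsilon,\{\epsilon\},\emptyset,\emptyset,\emptyset,\emptyset)$. For a finite set $Z$ of nodes we use the following notation:
\begin{itemize}
\item $\mathrm{ch}(Z)$ and $\mathrm{pa}(Z)$ are the sets of children and of parents of nodes in $Z$.
\item $\mathrm{lit}(Z)$ is the set of nodes having a prefix which lies in $Z$ and ends in $1$.
\item $\mathrm{win}(Z)=\{\epsilon\}$ if there is a finite set $W$ with $\epsilon\in W$ such that every $u\in W\setminus Z$ has a child in $W$ if $|u|$ is even, and both children in $W$ if $|u|$ is odd. Otherwise $\mathrm{win}(Z)=\emptyset$.
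\end{itemize}
There are two kinds of generators. For $i,p\in\{0,1\}$, a \emph{move} exchanges the values $h=u$ and $h=ui$ for all $u$ with $|u|\equiv p\pmod2$. An \emph{instruction} $Y\leftarrow Y\xor E$ replaces a register $Y$ by its symmetric difference with $E$. Here $E$ is one of the expressions
\begin{equation*}
 \{h\},\quad Z,\quad\mathrm{ch}(Z),\quad\mathrm{pa}(Z),\quad Z\cap\mathrm{lit}(A),\quad\mathrm{win}(Z)
\end{equation*}
for a register $Z$, and $E$ must not mention $Y$. All these finitely many generators are involutions definable in $\WMSO$. The moves and the instructions with $E=\{h\}$ already act transitively.

We reduce from the $\PSPACE$-complete problem of deciding whether a formula $\Phi=\exists y_1\forall y_2\exists y_3\dotsm\forall y_n\,\psi$ with $\psi$ in conjunctive normal form is false~\cite{SM73}. By balancing conjunctions and disjunctions, we write $\psi$ as a formula over $\neg$ and binary $\wedge$ whose depth is logarithmic in the size of $\Phi$. For a subformula $\chi$, let $[\chi]\subseteq\{0,1\}^n$ be its set of satisfying assignments.

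Let $\tau$ be the word
\begin{equation*}
 B\leftarrow B\xor\mathrm{ch}(A);\quad A\leftarrow A\xor\mathrm{pa}(B);\quad A\leftarrow A\xor B;\quad B\leftarrow B\xor A\,.
\end{equation*}
It transforms $(A,B)=(\{0,1\}^\ell,\emptyset)$ into $(\{0,1\}^{\ell+1},\emptyset)$. Next we define, for each subformula $\chi$ and $i\neq j$, a word $P_{ij}(\chi)$. On tuples with $A=\{\epsilon\}$, $B=\emptyset$, and $R_1,R_2,R_3\subseteq\{0,1\}^n$, it replaces $R_i$ by $R_i\xor(R_j\cap[\chi])$ and changes nothing else. Writing $l$ for the third index besides $i$ and $j$, we put
\begin{align*}
 P_{ij}(y_\ell)&=\tau^\ell\,\bigl(R_i\leftarrow R_i\xor(R_j\cap\mathrm{lit}(A))\bigr)\,\tau^{-\ell}\,,\\
 P_{ij}(\neg\chi)&=P_{ij}(\chi)\,(R_i\leftarrow R_i\xor R_j)\,,\\
 P_{ij}(\chi\wedge\chi')&=P_{lj}(\chi)\,P_{il}(\chi')\,P_{lj}(\chi)\,P_{il}(\chi')\,.
\end{align*}
The first two words clearly have the stated effect. The third one restores $R_l$ and changes $R_i$ by
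\begin{equation*}
 \bigl((R_l\xor(R_j\cap[\chi]))\cap[\chi']\bigr)\xor\bigl(R_l\cap[\chi']\bigr)=R_j\cap[\chi]\cap[\chi']\,.
\end{equation*}
If $\chi$ has depth $\delta$, then $P_{ij}(\chi)$ has length $O(4^\delta n)$.

Let $\pi=\tau^n\,(R_2\leftarrow R_2\xor A)\,\tau^{-n}\,P_{12}(\psi)$. In $o\cdot\pi$ we have $R_1=[\psi]$. Consider a set $W$ as in the definition of $\mathrm{win}([\psi])$. Every $u\in W$ with $|u|\geq n$ lies in $[\psi]$, for otherwise $W$ would contain an infinite branch below $u$. So $W$ provides a winning strategy for the existential quantifiers of $\Phi$. Conversely, every such strategy yields a set $W$. Hence the instruction $\sigma=(R_2\leftarrow R_2\xor\mathrm{win}(R_1))$ fixes $o\cdot\pi$ if and only if $\Phi$ is false. Equivalently, $\pi\sigma\pi^{-1}$ fixes $o$ if and only if $\Phi$ is false. This word is computable in polynomial time.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:group}]
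Lemmas~\ref{lem:semidirect} and~\ref{lem:qbf} give a group with a tree automatic Cayley graph and a $\PSPACE$-hard word problem. It remains to prove the upper bound.

A function with an automatic graph increases the height of a tree by at most a constant. Otherwise we could pump a branch of the value outside the domain of the argument and obtain a second value. Thus a word $s_1\dotsm s_n$ over the generators and their inverses represents $1$ if and only if there are trees $t_0,\dotsc,t_n$ of height $O(n)$ such that $t_0$ and $t_n$ are the name of $1$ and the automaton for $s_i$ accepts $(t_{i-1},t_i)$ for all $i$. An alternating machine verifies this from the root downwards. At each node it guesses the $n+1$ labels and the transitions of all automata, and then it branches universally to the children. It rejects if the height bound is exceeded. This takes polynomial time, and alternating polynomial time equals $\PSPACE$~\cite{CKS81}.\qed
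\end{proof}

\section{Conclusions}

We have shown without any complexity-theoretic hypothesis that tree automata present more graphs of bounded degree than word automata, even up to quasi-isometry, and that ground tree rewrite graphs need not be word automatic. Both proofs exploit that the set of all names has to be regular.

For Cayley graphs our separation depends on $\mathsf P\neq\PSPACE$, and we do not know how to remove this hypothesis. A natural candidate is the wreath product $\mathbb Z_2\wr F_2$. Its Cayley graph is easily seen to be tree automatic, and whether it is word automatic is recorded as open in~\cite{KB23}. We also leave open whether local finiteness can be dropped from Theorem~\ref{thm:main}.

\appendix

\section{Proof of Lemma~\ref{lem:loop}}

\noindent\textbf{Lemma~\ref{lem:loop}.} \emph{A connected graph without cycles contains no $(\lambda,24\lambda^4)$-loop.}

\begin{proof}
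Suppose that $(y_i)$ is such a loop, and put $c=4\lambda^2$ and $n=12\lambda^4$. Choose a root of the graph. The loop has finitely many vertices, so after shifting indices we may assume that $y_0$ is farthest from the root among them. Let $z$ be the ancestor of $y_0$ at distance $(c+1)\lambda$, or the root if there is no such ancestor. Let $T$ be the subtree rooted at $z$.

Every $y_i\in T$ satisfies $d(y_i,z)\leq d(y_0,z)$ and hence
\begin{equation*}
 d(y_0,y_i)\leq2(c+1)\lambda=8\lambda^3+2\lambda<12\lambda^3-\lambda=\frac n\lambda-\lambda\,.
\end{equation*}
Thus neither $y_n$ nor $y_{-n}$ lies in $T$. In particular, $z$ is not the root, and so $d(y_0,z)=(c+1)\lambda$.

Choose $j\in[0,n-1]$ with $y_j\in T$ and $y_{j+1}\notin T$. The path between these two vertices passes through $z$, whence $d(y_j,z)\leq\lambda$. It follows that $c\lambda\leq d(y_0,y_j)\leq\lambda j$, that is, $j\geq c$. By symmetry, there is an $i\in[c,n-1]$ with $d(y_{-i},z)\leq\lambda$. Since $2c\leq i+j\leq24\lambda^4$, we arrive at
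\begin{equation*}
 2\lambda\geq d(y_{-i},y_j)\geq\frac{2c}{\lambda}-\lambda=7\lambda\,,
\end{equation*}
a contradiction.\qed
\end{proof}

\section{Proof of Lemma~\ref{lem:spine}}

\noindent\textbf{Lemma~\ref{lem:spine}.} \emph{For every alphabet $\Sigma$ there is an automatic edge relation which turns $T_\Sigma\times\{\down,\up\}$ into a two-way infinite path.}

\begin{proof}
Fix $a\in\Sigma$. For $n\geq1$ let $a_n$ be the tree with domain $\{\epsilon,0,\dotsc,0^{n-1}\}$ and constant label $a$. For a tree $t$ let $n(t)=|\dom(t)\cap0^\star|$. We obtain a tree $p(t)$ by adding the node $0^{n(t)}$ with label $a$ and making at most one correction, as follows. If there is a leaf outside $0^\star$, delete the lexicographically first such leaf. Otherwise, if some label differs from $a$, change the first such label to $a$. The map $p$ is definable in $\WMSO$.

Call $p(t)$ the \emph{parent} of $t$, and speak of children, siblings, and descendants of trees accordingly. Every tree has finitely many children, and $n(p(t))=n(t)+1$. Hence every tree has finitely many descendants. Moreover, $p(a_n)=a_{n+1}$, and iterating $p$ takes every tree to some $a_n$.

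Order $T_\Sigma$ by comparing two trees at the lexicographically first node where they differ, using a fixed linear order on $\Sigma_\Box$. This linear order is automatic. We define a successor function on $T_\Sigma\times\{\down,\up\}$:
\begin{itemize}
\item The successor of $(t,\down)$ is $(s,\down)$ for the least child $s$ of $t$. If $t$ has no child, it is $(t,\up)$.
\item The successor of $(t,\up)$ is $(s,\down)$ for the next larger sibling $s$ of $t$. If there is none, it is $(p(t),\up)$.
\end{itemize}
This function is first-order definable from $p$ and the order, so it is automatic. We join each pair to its successor by an edge.

By induction on $n(t)$, following successors from $(t,\down)$ leads to $(t,\up)$ along a finite path. This path visits precisely the pairs $(s,\down)$ and $(s,\up)$ where $s$ is $t$ or a descendant of $t$, each of them once. The path for $a_{n+1}$ extends the path for $a_n$ at both ends, and every pair lies on one of these paths. Their union is therefore a two-way infinite path through all of $T_\Sigma\times\{\down,\up\}$.\qed
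\end{proof}

\end{document}
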